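\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ci}{\mathrm{i}}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large The scale resolution condition for spectral approximations\\ of the Orr--Sommerfeld equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Legendre--Galerkin approximation of the Orr--Sommerfeld equation, and ask how the polynomial degree $p$ has to grow with the Reynolds number $\Rey$. Melenk, Kirchner and Schwab analysed the method under the scale resolution condition that $\Rey/p^2$ is small, and gave numerical evidence that this condition is necessary. We determine what happens below their threshold. For every analytic base flow and $(\Rey\log\Rey)^{1/3}\lesssim p\le\Rey^{1/2}$, the resolvent and the eigenvalues are approximated with exponential accuracy in a half-plane $\Re\lambda\ge-c\,p^2/\Rey$, wherever the exact problem is not exponentially ill-conditioned. For strictly concave flows, such as plane Poiseuille flow, we prove that a fixed proportion of all discrete eigenvalues is spurious when $p^2/\Rey$ is small, and that these eigenvalues have damping rates of exact order $p^2/\Rey$. Hence $p\gtrsim\Rey^{1/2}$ is indeed necessary for the spectrum in a fixed half-plane $\Re\lambda\ge-\sigma$, whereas $p\gtrsim(\Rey\log\Rey)^{1/3}$ suffices to count the unstable modes whenever the resolvent is polynomially bounded on the imaginary axis.
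\end{abstract}

\section{Introduction}

The Orr--Sommerfeld equation (OSE) governs the linear stability of a parallel viscous flow $(U(y),0)$ between two plates at $y=\pm1$. A perturbation with stream function $\phi(y)e^{\ci\alpha x+\lambda t}$ solves the linearized Navier--Stokes equations if
\begin{equation}\label{OSE}
\begin{aligned}
\lambda\Delta\phi+\ci\alpha\,(U\Delta\phi-U''\phi)-\nu\Delta^2\phi&=0\qquad\text{in } I:=(-1,1),\\
\phi(\pm1)=\phi'(\pm1)&=0 .
\end{aligned}
\end{equation}
Here $\alpha>0$ is the wave number, $\Delta:=\partial_y^2-\alpha^2$, and $\nu=1/\Rey$ is the inverse Reynolds number. Writing an eigenvalue as $\lambda=-d-\ci\alpha c$ with $d,c\in\mathbb R$, we call $d$ its \emph{damping rate} and $c$ its \emph{phase speed}. The model case is plane Poiseuille flow, $U(y)=1-y^2$.

The regime of physical interest is that of large $\Rey$. Weakly damped modes then develop critical layers of width $\Rey^{-1/3}$ where $U(y)=c$, as well as wall layers that can be as thin as $\Rey^{-1/2}$. At the same time the operator becomes strongly non-normal \cite{RSH93}. Since the work of Orszag \cite{Ors71}, the standard way to solve \eqref{OSE} has been to expand $\phi$ in polynomials of some degree $p$, cf.\ \cite{DSW96}. Which part of the computed spectrum can be trusted for given $p$ and $\Rey$? Polynomials resolve lengths $1/p$ in the interior and $1/p^2$ at the walls, so a count of length scales suggests $p\gtrsim\Rey^{1/3}$. Such a count, however, says nothing about the stability of the discretization.

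The closest earlier work is by Melenk, Kirchner and Schwab \cite{MKS00}. Their convergence analysis of the Legendre--Galerkin method requires the \emph{scale resolution condition} that $\Rey/p^2$ is small, and they support the necessity of this condition by numerical experiments. On the other hand, leading modes are computed in practice with far fewer unknowns. For instance, \cite{The26} reports that the mode studied there is resolved with about $32$, $64$ and $96$ intervals at $\Rey=10^4$, $10^5$ and $10^6$. To our knowledge, the necessity of the scale resolution condition has not been proved, and no error analysis is available when the condition fails. We note that the well-known spurious eigenvalues of tau methods \cite{DDD98} are a different phenomenon, since they are present without any convection.

In this paper we answer both questions. We show that (i) once $p\gtrsim(\Rey\log\Rey)^{1/3}$, the method is exponentially accurate for damping rates up to a small multiple of $\min\{p^2/\Rey,1\}$, in the sense of Theorem~\ref{thm:accuracy}. For strictly concave flows we further show that (ii) the discrete problem has a number of spurious eigenvalues proportional to $p$ whenever $p^2/\Rey$ is small, and that (iii) in the range of (i), their damping rates are bounded above and below by multiples of $p^2/\Rey$. Thus the two resolution requirements observed in computations are the two ends of a single law: damping rates up to $\sigma$ call for $p\gtrsim(\sigma\Rey)^{1/2}$.

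The proof of (i) splits the resolvent into a coercive high-frequency part and a part with very smooth range. This is in the spirit of the argument of Schatz \cite{Sch74} and of the splittings developed for the Helmholtz equation in \cite{MS10,CFN20}. The exponent $1/3$ appears because the convection term, although large, is skew-symmetric up to a term of order $-1$. In the basis of Shen \cite{She94}, smoothness then follows from a weighted estimate of Combes--Thomas type \cite{CT73}.

The proof of (ii) rests on a different observation. The trace of the discrete operator is dominated by a few strongly damped wall modes and carries no useful information. The imaginary part of the trace of its \emph{square} is the sum of the products of damping rate and phase speed. The wall modes are suppressed in this sum because they hardly move. For (iii), and to see that the eigenvalues found are spurious, we estimate the exact problem on a complex contour.

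\medskip
\noindent{\it Overview.} Section~\ref{sec:setting} fixes the notation and the variational form of the OSE. The discretization and the main results are presented in Section~\ref{sec:discrete}. Section~\ref{sec:splitting} derives the splitting of the resolvent, and Section~\ref{sec:proofs} contains the proofs of the main results.

\section{Analytical setting}\label{sec:setting}

\subsection{Function spaces}

All functions are complex-valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(I)$. The energy space is $\HH:=H^1_0(I)$ with
\[
m(\phi,\psi):=(\phi',\psi')+\alpha^2(\phi,\psi),\qquad \|\phi\|_m^2:=m(\phi,\phi).
\]
The space $V:=H^2_0(I)$ carries the inner product $\langle\phi,\psi\rangle_V:=(\phi'',\psi'')$. Note that $\|\phi\|_V\le\|\Delta\phi\|\le C\|\phi\|_V$ on $V$. We denote by $\mathbb P_p$ the polynomials of degree at most $p$ and by $L_n$ the Legendre polynomials, normalized by $\|L_n\|=1$.

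\subsection{The base flow}

Throughout, $\alpha>0$ is fixed, $0<\nu\le1$, and $U$ is real on $I$ and holomorphic in a convex complex neighborhood $\mathcal O$ of $[-1,1]$. For the results on spurious eigenvalues we assume in addition that
\begin{equation}\label{concave}\tag{C}
U(\pm1)=0\qquad\text{and}\qquad U''<0\ \text{ on }[-1,1].
\end{equation}
In this case $U>0$ in $I$, and we set $U_{\max}:=\max_I U$.

\subsection{Hidden constants}

The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $U$ and $\alpha$. The same holds for all named constants, unless another dependence is stated. In particular, no constant depends on $\nu$, $p$ or $\lambda$.

\subsection{Polynomial inequalities}

For $g\in\mathbb P_p$ we use the classical inequalities of Markov, Nikolskii and Bernstein in the form
\begin{equation}\label{markov}
\|g'\|\lesssim p^2\|g\|,\qquad \|g\|_{L^\infty(I)}\lesssim p\|g\|,\qquad |g(x+\ci y)|\le e^{\delta p}\|g\|_{L^\infty(I)},
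\end{equation}
where $x\in I$ and $|y|\le\delta(1-x^2)$. We also recall from \cite{Sze75} that $L_n(1)=(n+\frac12)^{1/2}$, that $L_n'(1)=\frac12n(n+1)L_n(1)$, and that
\begin{equation}\label{intL}
\int_{-1}^yL_n=a_{n+1}L_{n+1}(y)-a_nL_{n-1}(y),\qquad a_n:=(4n^2-1)^{-1/2},\quad n\ge1 .
\end{equation}

\subsection{The eigenvalue problem}

We multiply \eqref{OSE} by $-\overline\psi$ and use $U\phi''-U''\phi=(U\phi'-U'\phi)'$. This leads to the form
\[
b_\lambda(\phi,\psi):=\lambda\,m(\phi,\psi)+\nu(\Delta\phi,\Delta\psi)+\ci\alpha\,h(\phi,\psi)-\ci\alpha\,(U'\phi,\psi')
\]
on $V$, where $h(\phi,\psi):=(U\phi',\psi')+\alpha^2(U\phi,\psi)$. We have
\begin{align}
\Re b_\lambda(\phi,\phi)&=\Re\lambda\,\|\phi\|_m^2+\nu\|\Delta\phi\|^2+\alpha\,\Im(U'\phi,\phi'),\label{real}\\
\Im b_\lambda(\phi,\phi)&=\Im\lambda\,\|\phi\|_m^2+\alpha\,h(\phi,\phi)+\tfrac{\alpha}{2}(U''\phi,\phi).\label{imag}
\end{align}
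The Orr--Sommerfeld operator $A$ on $\HH$ is defined by $m(A\phi,\psi)=-b_0(\phi,\psi)$. Its resolvent $\RR(\lambda)=(\lambda-A)^{-1}$ is compact and satisfies
\[
b_\lambda(\RR(\lambda)f,\psi)=m(f,\psi)\qquad\text{for all }f\in\HH,\ \psi\in V.
\]
Resolvent norms are taken in $\mathcal L(\HH)$ and are set to $+\infty$ at eigenvalues. Eigenvalues are counted with algebraic multiplicity. By \eqref{real} and \eqref{imag}, we can fix $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
|b_\lambda(\phi,\phi)|\ge\|\phi\|_m^2\qquad\text{whenever }\Re\lambda\ge-1\text{ and }|\lambda|\ge\Lambda .
\end{equation}

\section{Discrete eigenvalues in polynomial spaces}\label{sec:discrete}

\subsection{Spectral Galerkin setting}

For $p\ge8$ we let $V_p:=\mathbb P_p\cap V$, which has dimension $p-3$. The discrete operator $A_p$ on $V_p$ and the discrete resolvent $\RR_p(\lambda):\HH\to V_p$ are given by
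\[
m(A_p\phi,\psi)=-b_0(\phi,\psi),\qquad b_\lambda(\RR_p(\lambda)f,\psi)=m(f,\psi)\qquad\text{for all }\psi\in V_p .
\]
By \eqref{Lambda}, all eigenvalues of $A$ and $A_p$ with $\Re\lambda\ge-1$ lie in the disc $|\lambda|<\Lambda$. The central quantity of the analysis is
\[
\gamma:=\min\{\nu p^2,\,1\}.
\]

\subsection{Main results}

Our first theorem identifies a region in which the method is reliable.

\begin{theorem}\label{thm:accuracy}
There are constants $c_\star\in(0,1]$ and $K_\star\ge1$ with the following property. Assume that
\begin{equation}\label{resolution}
\gamma p\ge K_\star\log p ,
\end{equation}
and set $\eta:=e^{-c_\star\gamma p}$ and $\Omega_p:=\{\lambda\in\mathbb C:\Re\lambda\ge-c_\star\gamma,\ |\lambda|\le\Lambda\}$.
\begin{enumerate}
\item[(a)] Let $\lambda\in\Omega_p$ and $\min\{\|\RR(\lambda)\|,\|\RR_p(\lambda)\|\}\le\eta^{-1}$. Then $\lambda$ is an eigenvalue of neither $A$ nor $A_p$, and
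\[
\|\RR(\lambda)-\RR_p(\lambda)\|\lesssim(\nu p^2)^{-1}+\eta .
\]
For polynomials $f\in\HH$ of degree at most $p/4$ we have $\|\RR(\lambda)f-\RR_p(\lambda)f\|_m\le\eta\|f\|_m$.
\item[(b)] Let $D\subset\Omega_p$ be open and convex, with $\|\RR(\lambda)\|\le\eta^{-1}$ on $\partial D$. Then $A$ and $A_p$ have the same number of eigenvalues in $D$, and the sums of these eigenvalues differ by at most $\eta$.
\end{enumerate}
\end{theorem}

Part (a) is an unconditional statement about pseudospectra. For example, every discrete eigenvalue in $\Omega_p$ lies in the $\eta$-pseudospectrum of $A$, and vice versa. Part (b) shows that a simple eigenvalue is approximated with error $\eta$ as soon as it can be enclosed by a circle in $\Omega_p$ on which the resolvent norm is at most $\eta^{-1}$. For the stability problem we obtain the following consequence.

\begin{corollary}\label{cor:stability}
For every $k\ge1$ there is $C_k$ with the following property. If $\Rey\ge2$, if $\|\RR(\lambda)\|\le\Rey^{\,k}$ on the imaginary axis, and if
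\[
p\ge C_k\,(\Rey\log\Rey)^{1/3},
\]
then $A$ and $A_p$ have the same number of eigenvalues with $\Re\lambda\ge0$.
\end{corollary}

Polynomial resolvent bounds are known for Couette flow and for classes of monotone flows, see \cite{CLWZ20,AH21}. We do not use these results. Our second theorem locates the spurious eigenvalues and involves no assumption on the resolvent.

\begin{theorem}\label{thm:spurious}
Assume \eqref{concave}. There are a compact interval $J\subset(0,U_{\max})$ and positive constants $p_0,\gamma_0,d_0,c_1,C_1,K_1$ such that the following holds if $p\ge p_0$ and $\nu p^2\le\gamma_0$.
\begin{enumerate}
\item[(a)] The operator $A_p$ has at least $c_1p$ eigenvalues with phase speed in $J$ and damping rate
\[
d\le C_1\Big(\nu p^2+\frac{\log p}{p}\Big).
\]
Each of them has distance at least $d_0$ from the spectrum of $A$.
\item[(b)] If moreover $\nu p^3\ge K_1\log p$, then every eigenvalue of $A_p$ with phase speed in $J$ has damping rate $d>c_1\nu p^2$.
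\end{enumerate}
\end{theorem}

Let us comment on these statements before proving them. In the range $(\Rey\log\Rey)^{1/3}\lesssim p\ll\Rey^{1/2}$, the two parts of Theorem~\ref{thm:spurious} give a band of at least $c_1p$ spurious eigenvalues with
\[
c_1\,\frac{p^2}{\Rey}\;<\;d\;\le\;2C_1\,\frac{p^2}{\Rey}.
\]
So the half-plane in Theorem~\ref{thm:accuracy} has the largest possible width, up to a constant factor, among those that avoid the band. Furthermore, fix a small $\sigma>0$. By part (a), the half-plane $\Re\lambda\ge-\sigma$ contains at least $c_1p$ spurious eigenvalues for \emph{all} $p$ between a constant depending on $\sigma$ and a fixed multiple of $(\sigma\Rey)^{1/2}$. This proves that the exponent in the scale resolution condition of \cite{MKS00} is necessary. Corollary~\ref{cor:stability} shows that it is not needed for the unstable spectrum.

We do not know whether the logarithm in \eqref{resolution} can be removed, and we make no claim on the sign of the leading discrete eigenvalue when \eqref{resolution} fails. Theorem~\ref{thm:spurious} is proved only under assumption \eqref{concave}.

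\section{The form $b_\lambda$ and the splitting of the resolvent}\label{sec:splitting}

For $n\ge2$ let $\varphi_n\in V$ be defined by $\varphi_n''=L_n$. Up to normalization, these are the basis functions of \cite{She94}. They form an orthonormal basis of $V$, and $V_p=\spn\{\varphi_2,\dots,\varphi_{p-2}\}$. By \eqref{intL}, $\varphi_n'$ is a combination of $L_{n\pm1}$ with coefficients $O(n^{-1})$, and $\varphi_n$ is a combination of $L_n$ and $L_{n\pm2}$ with coefficients $O(n^{-2})$. We first describe the matrix of $b_\lambda$.

\begin{lemma}\label{lem:matrix}
There is $\vartheta>0$ such that for $|\lambda|\le\Lambda+1$ we have $b_\lambda(\varphi_k,\varphi_n)=\nu\delta_{nk}+\kappa_{nk}$ with
\[
|\kappa_{nk}|\lesssim\frac{e^{-\vartheta|n-k|}}{\max\{n,k\}^2}.
\]
\end{lemma}

\begin{proof}
We have $(gL_k,L_n)=0$ for every polynomial $g$ of degree less than $|n-k|$. The functions $1$, $U$ and $U'$ are analytic, so polynomials approximate them uniformly at a geometric rate. Hence $|(aL_k,L_n)|\lesssim e^{-2\vartheta|n-k|}$ for $a\in\{1,U,U'\}$ and some $\vartheta>0$. Apart from $\nu(\phi'',\psi'')$, each term of $b_\lambda$ contains at most one derivative of each argument. Therefore $|\kappa_{nk}|\lesssim e^{-2\vartheta|n-k|}/(nk)$. We conclude with $\max\{n,k\}\le(1+|n-k|)\min\{n,k\}$.
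\end{proof}

We now set $q:=\lfloor p/2\rfloor$ and decompose orthogonally
\[
V=V^\flat\oplus V^\sharp,\qquad V_p=V^\flat\oplus V^\sharp_p,\qquad V^\flat:=\spn\{\varphi_n:2\le n\le q\}.
\]
On the high frequencies the form is coercive.

\begin{lemma}\label{lem:coercive}
There are $c_0\in(0,1]$ and $K_0$ such that, if $\nu p^3\ge K_0$ and $\Re\lambda\ge-c_0\gamma$, then
\[
\Re b_\lambda(\phi,\phi)\ge\tfrac{\nu}{2}\|\phi\|_V^2\qquad\text{for all }\phi\in V^\sharp .
\]
\end{lemma}

\begin{proof}
On $V^\sharp$ we have $\|\phi\|_m\lesssim p^{-1}\|\phi\|_V$ and $\|\phi\|\lesssim p^{-2}\|\phi\|_V$. Hence \eqref{real} gives $\Re b_\lambda(\phi,\phi)\ge(\nu-Cc_0\nu-Cp^{-3})\|\phi\|_V^2$.
\end{proof}

In the situation of Lemma~\ref{lem:coercive}, the Lax--Milgram lemma allows us to define the following operators. For $f\in\HH$, let $Gf\in V^\sharp$ solve $b_\lambda(Gf,\psi)=m(f,\psi)$ for all $\psi\in V^\sharp$. For $\ell\in V^\flat$, let $Z\ell$ and $\widetilde Z\ell$ be the elements of $\ell+V^\sharp$ with
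\[
b_\lambda(Z\ell,\psi)=0=b_\lambda(\psi,\widetilde Z\ell)\qquad\text{for all }\psi\in V^\sharp .
\]
Finally, define $E:V^\flat\to V^\flat$ and $Y:\HH\to V^\flat$ by
\[
\langle E\ell,\ell'\rangle_V=b_\lambda(Z\ell,\ell'),\qquad\langle Yf,\ell'\rangle_V=m(f,\widetilde Z\ell')\qquad\text{for all }\ell'\in V^\flat.
\]
Replacing $V^\sharp$ by $V_p^\sharp$ gives $G_p$, $Z_p$, $\widetilde Z_p$, $E_p$ and $Y_p$. The operators $G$ and $G_p$ are holomorphic in $\lambda$. Lemma~\ref{lem:coercive} and $\|\phi\|_m\lesssim p^{-1}\|\phi\|_V$ on $V^\sharp$ yield
\begin{equation}\label{Gbound}
\|G\|_{\mathcal L(\HH)}+\|G_p\|_{\mathcal L(\HH)}\lesssim(\nu p^2)^{-1}.
\end{equation}

\begin{lemma}\label{lem:splitting}
In the situation of Lemma~\ref{lem:coercive}, let $|\lambda|\le\Lambda$. Then $\lambda$ is an eigenvalue of $A$ if and only if $E$ is singular. Otherwise,
\begin{equation}\label{splitting}
\RR(\lambda)=G+ZE^{-1}Y\qquad\text{and}\qquad\|E^{-1}\|\lesssim p^4\,(1+\|\RR(\lambda)\|),
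\end{equation}
and for $g\in V^\flat$ the function $\phi=ZE^{-1}g$ solves $b_\lambda(\phi,\psi)=\langle g,\psi\rangle_V$ for all $\psi\in V$. The same statements hold for the discrete operators.
\end{lemma}

\begin{proof}
Write $\phi=Z\ell+\phi^\sharp$ with $\ell\in V^\flat$ and $\phi^\sharp\in V^\sharp$. We test the equation $b_\lambda(\phi,\psi)=m(f,\psi)$ first with $\psi\in V^\sharp$ and then with $\psi=\widetilde Z\ell'$. This shows that it is equivalent to $\phi^\sharp=Gf$ and $E\ell=Yf$, which proves the first claim and the formula for $\RR(\lambda)$.

For $g\in V^\flat$, define $f\in\HH$ by $m(f,\psi)=-(g''',\psi')$ for all $\psi\in\HH$. Then $\|f\|_m\lesssim p^2\|g\|_V$ by \eqref{markov}, and $m(f,\psi)=\langle g,\psi\rangle_V$ for $\psi\in V$. Hence $Gf=0$ and $Yf=g$, so that $\phi:=\RR(\lambda)f=ZE^{-1}g$. By \eqref{real},
\[
\nu\|E^{-1}g\|_V^2\le\nu\|\phi\|_V^2\lesssim\|\phi\|_m^2+\|f\|_m\|\phi\|_m .
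\]
The bound on $E^{-1}$ follows since $\nu\gtrsim p^{-3}$. The discrete case is identical.
\end{proof}

The next result states that the second part of the splitting \eqref{splitting} is reproduced by the discretization up to an exponentially small error.

\begin{proposition}\label{prop:decay}
There is $c_\star\in(0,c_0/2]$ such that, for all sufficiently large $K_\star$, condition \eqref{resolution} implies for $\lambda\in\Omega_p$ that
\[
\|Z\|+\|Z_p\|+\|Y\|+\|Y_p\|\lesssim p,\qquad\|Z-Z_p\|+\|Y-Y_p\|+\|E-E_p\|\le\eta^8 .
\]
\end{proposition}

\begin{proof}
Note that \eqref{resolution} gives $\nu p^3\ge K_0$ and $(\nu p^2)^{-1}\le\gamma^{-1}\le p$. Let $\ell=\sum_{k\le q}\ell_k\varphi_k$ and $Z\ell-\ell=\sum_{n>q}z_n\varphi_n$. Then
\[
\nu z_n+\sum_{k>q}\kappa_{nk}z_k=-\sum_{k\le q}\kappa_{nk}\ell_k=:g_n\qquad\text{for }n>q .
\]
We conjugate this system with the bounded weight $e^{\omega_n}$, where $\omega_n:=\tau\min\{n-q,p\}$ and $\tau:=c'\gamma$ with $c'\le\vartheta/2$. By Lemma~\ref{lem:matrix}, the entries of the matrix change by
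\[
|\kappa_{nk}|\,|e^{\omega_n-\omega_k}-1|\lesssim\tau p^{-2}\,|n-k|\,e^{-\vartheta|n-k|/2}.
\]
By the Schur test this is a perturbation of norm $O(c'\nu)$. We fix $c'$ so that its norm is at most $\nu/4$. The conjugated matrix is then coercive with constant $\nu/4$ by Lemma~\ref{lem:coercive}. Since $\omega_n\le\tau(n-k)$ for $k\le q<n$, Lemma~\ref{lem:matrix} also bounds the right-hand side, and we get
\[
\|(e^{\omega_n}z_n)\|_{\ell^2}\le\frac4\nu\,\|(e^{\omega_n}g_n)\|_{\ell^2}\lesssim\frac{\|\ell\|_V}{\nu p^2}\le p\,\|\ell\|_V .
\]
In particular $\|Z\|\lesssim p$. For $n>p-2$ we have $\omega_n\ge\tau p/4$. Thus the distance of $Z\ell-\ell$ from $V_p^\sharp$ is $O(p\,e^{-\tau p/4}\|\ell\|_V)$.

On $V^\sharp$ the form $b_\lambda$ has continuity constant $\nu+O(p^{-2})$ and coercivity constant $\nu/2$. Their ratio is $O(p)$, and C\'ea's lemma gives $\|Z-Z_p\|\lesssim p^2e^{-\tau p/4}$. The adjoint matrix satisfies the same bounds, so the same estimates hold for $\widetilde Z$ and $\widetilde Z_p$. They carry over to $Y$ and $E$ by the definitions. We choose $c_\star:=\min\{c_0/2,\,c'/40\}$, so that $e^{-\tau p/4}\le\eta^{10}$. Since $\eta\le p^{-c_\star K_\star}$, the remaining factor is absorbed for large $K_\star$.
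\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first deduce Theorem~\ref{thm:accuracy} from the splitting (Section~\ref{sub:accuracy}). Theorem~\ref{thm:spurious} requires two further ingredients: an estimate for the exact problem at interior phase speeds (Section~\ref{sub:contour}) and a count of weakly damped discrete eigenvalues (Section~\ref{sub:trace}). They are combined in Section~\ref{sub:spurious}. Under \eqref{resolution} we have $\eta\le p^{-c_\star K_\star}$. We will use without comment that, by enlarging $K_\star$, any given factor of size $O(p^k)$ is at most $\eta^{-1}$.

\subsection{Proof of Theorem~\ref{thm:accuracy} and Corollary~\ref{cor:stability}}\label{sub:accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Under the assumption in (a), Lemma~\ref{lem:splitting} shows that one of $E$ and $E_p$ has an inverse of norm at most $\eta^{-2}$. By Proposition~\ref{prop:decay}, the other is invertible too, with inverse of norm at most $2\eta^{-2}$, and $\|E^{-1}-E_p^{-1}\|\le2\eta^4$. Hence $\lambda$ is an eigenvalue of neither operator, and \eqref{splitting} gives
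\begin{equation}\label{key}
\big\|\RR(\lambda)-\RR_p(\lambda)-(G-G_p)\big\|\le\eta^3 .
\end{equation}
The first estimate in (a) follows from \eqref{Gbound}. If $f\in\HH$ is a polynomial of degree at most $p/4$, then $m(f,\varphi_n)=-(\Delta f,\varphi_n)=0$ for $n>q$. So $Gf=G_pf=0$, and the second estimate follows.

For (b) we integrate \eqref{key} over $\partial D$, which has length at most $2\pi\Lambda$. The holomorphic term $G-G_p$ does not contribute. The operators $\frac1{2\pi\ci}\oint\RR$ and $\frac1{2\pi\ci}\oint\RR_p$ are projections on $\HH$, and their ranks are the numbers of eigenvalues in $D$. They differ by at most $\Lambda\eta^3<1$ in norm, so the ranks agree and are at most $p$. The sums of the eigenvalues are the traces of $\frac1{2\pi\ci}\oint\lambda\RR$ and $\frac1{2\pi\ci}\oint\lambda\RR_p$. The difference of these operators has rank at most $2p$ and norm at most $\Lambda^2\eta^3$, so its trace is at most $\eta$ in modulus.
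\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
If $\nu p^2\le1$, then $\gamma p=\nu p^3\ge C_k^3\log\Rey$ and $\log p\le\log\Rey$. Otherwise $\gamma p=p$. In both cases \eqref{resolution} and $\eta^{-1}\ge\Rey^{\,k}$ hold for large $C_k$. We apply Theorem~\ref{thm:accuracy} to $D=\{\Re\lambda>0,\ |\lambda|<\Lambda\}$. On the circular part of $\partial D$ the resolvent norm is at most $1$ by \eqref{Lambda}. Part (a) excludes eigenvalues on $\partial D$, and part (b) gives the count.
\end{proof}

\subsection{The exact problem at interior phase speeds}\label{sub:contour}

From now on we assume \eqref{concave}. With $\varepsilon:=\nu/\alpha$ and $W:=\lambda/\alpha+\ci U$, the inhomogeneous OSE reads
\begin{equation}\label{inhom}
(W-\varepsilon\Delta)\Delta\phi-\ci U''\phi=F,\qquad\phi(\pm1)=\phi'(\pm1)=0 .
\end{equation}
If $F$ is holomorphic in $\mathcal O$, then so is every solution $\phi$. We estimate $\phi$ on the contour
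\[
z_\delta(x):=x-\ci\delta(1-x^2)U'(x),\qquad x\in[-1,1].
\]
Passing around the critical points in the complex plane is classical \cite{Lin55}, see also \cite{JW25}. Here we need an estimate that is uniform as the contour approaches the real axis. We obtain it by compactness, similarly to the limiting absorption principle in \cite{WZZ19}.

\begin{lemma}\label{lem:contour}
Let $J\subset(0,U_{\max})$ be a compact interval. There are $M,C>0$ and $\sigma_\star\in(0,\frac12)$, depending also on $J$, with the following property. Let $0<\sigma\le\sigma_\star$ and $\nu\log(1/\sigma)\le\sigma_\star\sigma^3$. Let $\lambda=-d-\ci\alpha c$ satisfy $c\in J$, $d\le\sigma$ and $|\lambda|\le\Lambda$. Then holomorphic solutions of \eqref{inhom} satisfy
\[
\|\phi\circ z_{M\sigma}\|_{H^1(I)}\le C\,\|F\circ z_{M\sigma}\|_{H^1(I)} .
\]
In particular, $\lambda$ is not an eigenvalue of $A$.
\end{lemma}

\begin{proof}
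In this proof hidden constants may depend on $J$. We put $\delta=M\sigma$ and $z=z_\delta$, and regard all functions as functions of $x$. Primes on $\phi$, $z$ and the auxiliary functions below denote $x$-derivatives. Thus $\Delta=D^2-\alpha^2$ with $D=(z')^{-1}\partial_x$, and $z'=1+O(\delta)$. With $\theta(x):=U(x)-c$, Taylor's formula gives
\[
W=\ci\theta-d/\alpha+\delta(1-x^2)U'(x)^2+O(\delta^2).
\]
The function $\theta$ has exactly two zeros, and they are simple. Let $\mathcal N$ be the preimage under $U$ of a compact subinterval of $(0,U_{\max})$ that contains $J$ in its interior. On $\mathcal N$ the function $(1-x^2)U'(x)^2$ is bounded below. We can therefore fix $M$ such that, for small $\delta$,
\begin{equation}\label{Wlower}
\Re W\gtrsim\delta\qquad\text{and}\qquad|W|\gtrsim\delta+|\theta|\qquad\text{on }\mathcal N .
\end{equation}
The weak form of \eqref{inhom} on the contour is
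\begin{equation}\label{weak}
\int_I\Big(\varepsilon\,\Delta\phi\,\Delta\psi+(W\,D\phi-\phi\,DW)\,D\psi+\alpha^2W\phi\psi+F\psi\Big)z'\dx=0\qquad\text{for all }\psi\in V.
\end{equation}

Suppose that the lemma is false. Then there is a sequence of solutions, whose index we suppress, with
\[
\|\phi\|_{H^1}=1,\qquad\|F\|_{H^1}\to0,\qquad\delta\to0,\qquad\varepsilon\delta^{-3}\log(1/\delta)\to0 .
\]
We may assume that $\lambda\to\lambda_0=-d_*-\ci\alpha c_*$ with $d_*\le0$, and that $\phi\to\phi_0$ weakly in $H^1_0(I)$ and uniformly. Let $x_-<x_+$ be the zeros of $U-c_*$. The real part of \eqref{weak} with $\psi=\overline\phi$ shows
\begin{equation}\label{H2}
\varepsilon\|\phi''\|^2\lesssim1 .
\end{equation}

\emph{Step 1: viscosity is negligible near $x_\pm$.} Let $0\le\zeta\le1$ be a smooth cutoff with support in $\mathcal N$ that equals $1$ on open intervals $I_\pm\ni x_\pm$. Set $f:=\ci U''(z)\phi+F$, which is bounded in $H^1$. On $\mathcal N$, the function $v:=\Delta\phi-f/W$ solves
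\[
(W-\varepsilon\Delta)v=\varepsilon\Delta(f/W),\qquad\text{and}\qquad\|f/W\|_{H^1(\mathcal N)}\lesssim\delta^{-3/2}
\]
by \eqref{Wlower}. The multiplier $\mu:=1+\overline W/|W|$ satisfies $\Re\mu\ge1$, $\Re(\mu W)\ge|W|$, $|\mu|\le2$ and $|\mu'|\lesssim\delta^{-1}$. We multiply the equation for $v$ by $\mu\zeta^4\overline v$, integrate by parts and take real parts. For
\[
\mathcal E:=\int_I\zeta^4\big(|W||v|^2+\varepsilon|v'|^2\big)\dx
\]
this gives
\[
\mathcal E\lesssim\varepsilon\|\zeta^2v'\|\big(\delta^{-1}\|\zeta^2v\|+\|\zeta\zeta'v\|\big)+\varepsilon\|\zeta^2v\|^2+\varepsilon\delta^{-3/2}\big(\|\zeta^2v'\|+\delta^{-1}\|\zeta^2v\|\big).
\]
We have $\|\zeta^2v'\|^2\le\mathcal E/\varepsilon$ and $\|\zeta^2v\|^2\lesssim\mathcal E/\delta$. On $\supp\zeta'$ we have $|W|\gtrsim1$, so \eqref{H2} and the Cauchy--Schwarz inequality give $\|\zeta\zeta'v\|^2\lesssim\varepsilon^{-1/2}\mathcal E^{1/2}$. Altogether,
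\[
\mathcal E\lesssim(\varepsilon/\delta^3)^{1/2}\,(\mathcal E+\mathcal E^{1/2})+\varepsilon^{1/4}\mathcal E^{3/4},\qquad\text{and hence}\qquad\mathcal E\lesssim\varepsilon/\delta^3 .
\]
Since $\int_{\mathcal N}|W|^{-1}\dx\lesssim\log(1/\delta)$, we conclude that $\|v\|_{L^1(I_\pm)}\to0$.

\emph{Step 2: the limit equation.} On $I_\pm$ the function $g:=f/DW$ is bounded in $H^1$. With the principal branch of the logarithm,
\begin{equation}\label{log}
\Delta\phi=D(g\log W)-(Dg)\log W+v .
\end{equation}
By \eqref{Wlower}, $\log W$ is bounded in $L^4(I_\pm)$. Hence $D\phi-g\log W$ is bounded in $W^{1,1}(I_\pm)$, and therefore
\begin{equation}\label{L4}
\|\phi'\|_{L^4(I_\pm)}\lesssim1 .
\end{equation}
Moreover, $\log W$ converges almost everywhere on $I_\pm$, and thus in $L^2(I_\pm)$. So we can pass to the limit in \eqref{log} on $I_\pm$. Away from $x_\pm$ we pass to the limit in \eqref{weak}, using \eqref{H2}. With $W_0:=\lambda_0/\alpha+\ci U$ we obtain
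\begin{equation}\label{rayleigh}
\phi_0''-\alpha^2\phi_0=\lim_{t\downarrow0}\frac{\ci U''\phi_0}{W_0+t}\qquad\text{in }H^{-1}(I).
\end{equation}

\emph{Step 3: the limit vanishes.} This is Rayleigh's classical argument. Testing \eqref{rayleigh} with $\phi_0$ and taking imaginary parts gives
\[
\lim_{t\downarrow0}\int_IU''\,|\phi_0|^2\,\Re\frac1{W_0+t}\dx=0 .
\]
If $d_*<0$, then $\phi_0=0$ because $U''<0$. If $d_*=0$, the left-hand side equals $\pi\sum_\pm U''(x_\pm)|\phi_0(x_\pm)|^2/|U'(x_\pm)|$, so $\phi_0(x_\pm)=0$. By Hardy's inequality we then have $\phi_0\in H^2(I)$ and
\[
\phi_0''=\Big(\alpha^2+\frac{U''}{U-c_*}\Big)\phi_0 .
\]
The coefficient is positive on $(-1,x_-)$ and on $(x_+,1)$, so $\phi_0$ vanishes on both intervals. In particular $\phi_0(x_-)=\phi_0'(x_-)=0$. Just to the right of $x_-$ we have $|\phi_0''(x)|\lesssim\max_{[x_-,x]}|\phi_0'|$. Gronwall's lemma now shows that $\phi_0=0$ on $(x_-,x_+)$ as well.

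\emph{Step 4: conclusion.} We take $\psi=\theta\overline\phi$ in \eqref{weak} and consider the imaginary part. By \eqref{H2}, the viscous term is real up to $O(\delta+\varepsilon^{1/2})$. The term containing $|\phi'|^2$ contributes $\|\theta\phi'\|^2+O(\delta)$. All other terms tend to zero because $\phi\to0$ uniformly. Hence $\|\theta\phi'\|\to0$. Together with \eqref{L4}, this implies $\|\phi'\|\to0$, which contradicts $\|\phi\|_{H^1}=1$.
\end{proof}

\subsection{A trace estimate for the discrete operator}\label{sub:trace}

We equip $V_p$ with the inner product $m$. Let $S$, $H$ and $Q$ be the operators on $V_p$ that represent the forms $(\Delta\phi,\Delta\psi)$, $h(\phi,\psi)$ and $(U'\phi,\psi')$, respectively. Then
\[
A_p=-\nu S-\ci\alpha(H-Q).
\]
In a real orthonormal basis all three matrices are real, and $S$ and $H$ are symmetric and nonnegative. For $g\in L^2(I)$ we define $\chi_g\in V_p$ by $m(\chi_g,\psi)=(g,\psi)$ for all $\psi\in V_p$. The largest eigenvalues of $S$ can be as large as $p^4$. The next lemma shows that the weight $U$ compensates for this.

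\begin{lemma}\label{lem:trace}
We have $\|\chi_g\|_V\lesssim p\|g\|$ for all $g\in L^2(I)$, and $\tr(SH)\lesssim p^3$.
\end{lemma}

\begin{proof}
Let $\psi=\sum_{n\le p}\psi_nL_n\in V_p$ and $\rho^2:=\sum_{n=2}^{p-2}|\psi_n|^2$. The even and the odd part of $\psi$ both vanish to second order at $y=1$. Fix a parity, and let $n_0\in\{0,1\}$ and $n_1\in\{p-1,p\}$ be the indices of that parity. Summing over the indices of this parity, we have
\[
\sum_n\psi_nL_n(1)=0=\sum_nn(n+1)\,\psi_nL_n(1).
\]
Eliminating $\psi_{n_0}$ or $\psi_{n_1}$ from these two equations, we find that both $|\psi_{n_0}|L_{n_0}(1)$ and $|\psi_{n_1}|L_{n_1}(1)$ are at most $\sum_{n=2}^{p-2}|\psi_n|L_n(1)\le p\rho$. Hence
\begin{equation}\label{coeff}
|\psi_0|+|\psi_1|\lesssim p\rho,\qquad|\psi_{p-1}|+|\psi_p|\lesssim p^{1/2}\rho,\qquad\|\psi\|\lesssim p\rho .
\end{equation}
In particular, the map $\psi\mapsto(\psi_2,\dots,\psi_{p-2})$ is injective on $V_p$, and thus bijective.

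We choose $\psi\in V_p$ with the same Legendre coefficients as $\chi_g''$ in the degrees $2,\dots,p-2$. Then $\rho=\|\chi_g\|_V$ and
\[
\rho^2=(\chi_g'',\psi)=\alpha^2(\chi_g,\psi)-(g,\psi)\lesssim p\rho\,\|\chi_g\|+|(g,\psi)| .
\]
Since $\|\chi_g\|\lesssim\|g\|$, the first claim follows. For $g=L_n$, \eqref{intL} gives $\|\chi_{L_n}\|_m\lesssim1/(n+1)$. With \eqref{coeff} we obtain
\[
\|\chi_{L_n}\|_V\lesssim\frac{p}{n+1}\quad\text{for }n\le p-2,\qquad\|\chi_{L_n}\|_V\lesssim p^{1/2}\quad\text{for }n\in\{p-1,p\}.
\]
By \eqref{concave} we have $U\lesssim1-y^2$. The Legendre equation therefore gives, for $\phi\in V_p$,
\[
h(\phi,\phi)\lesssim\big((1-y^2)\phi',\phi'\big)+\|\phi\|^2=\sum_{n=0}^p(n^2+n+1)\,|m(\phi,\chi_{L_n})|^2 .
\]
As $S\ge0$, it follows that $\tr(SH)\lesssim\sum_{n\le p}(n^2+n+1)\|\Delta\chi_{L_n}\|^2\lesssim p^3$.
\end{proof}

Let $\lambda_j=-d_j-\ci\alpha c_j$, $j=1,\dots,p-3$, be the eigenvalues of $A_p$. Let $(e_j)$ be an $m$-orthonormal basis in which $A_p$ is triangular with these diagonal entries. With $h_j:=h(e_j,e_j)\in[0,U_{\max}]$ and $q_j:=m(Qe_j,e_j)$, we have
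\begin{equation}\label{schur}
d_j=\nu\|\Delta e_j\|^2+\alpha\,\Im q_j,\qquad c_j=h_j-\Re q_j,\qquad\sum_j|q_j|\lesssim\log p .
\end{equation}
For the last estimate, note that $\|Q\phi\|_m\lesssim\|\phi\|$. By the min-max principle for the Dirichlet Laplacian, the $j$-th singular value of $Q$ is $O(1/j)$, and $\sum_j|q_j|$ is bounded by the trace norm of $Q$. We also note that $|c_j|\lesssim1$.

\begin{proposition}\label{prop:sum}
It holds that $\sum_j|d_j|\,|c_j|\lesssim\nu p^3+\log p$.
\end{proposition}

\begin{proof}
Since $S$, $H$ and $Q$ are real, the imaginary part of the identity $\sum_j\lambda_j^2=\tr A_p^2$ reads
\[
\sum_jd_jc_j=\nu\tr\big(S(H-Q)\big).
\]
Only the symmetric part of $Q$ contributes to the trace. It represents the form $-\frac12(U''\phi,\psi)$, which is nonnegative. Hence $\sum_jd_jc_j\le\nu\tr(SH)\lesssim\nu p^3$ by Lemma~\ref{lem:trace}. It remains to bound the negative terms of this sum.

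By \eqref{schur}, the negative parts of the $d_j$ sum to $O(\log p)$, and so do those of the $c_j$. This takes care of the terms with $d_j<0<c_j$. It also takes care of the terms with $c_j<0<d_j$ and $|\lambda_j|\le\Lambda_1$, for any fixed $\Lambda_1\ge1$.

Now let $\lambda=-d-\ci\alpha c$ be an eigenvalue of $A_p$ with $c<0<d$ and $|\lambda|>\Lambda_1$. Let $\phi$ be an eigenfunction with $\|\phi\|_m=1$. From \eqref{imag} we get $c=h(\phi,\phi)+\frac12(U''\phi,\phi)<0$. Together with \eqref{real}, this gives
\[
|c|+h(\phi,\phi)\lesssim\|\phi\|^2,\qquad\nu\|\Delta\phi\|^2\lesssim|\lambda| .
\]
We test the discrete equation with $\chi_\phi$. We have $m(\phi,\chi_\phi)=\|\phi\|^2$ and $\|\chi_\phi\|_m\lesssim\|\phi\|$, and $\|\Delta\chi_\phi\|\lesssim p\|\phi\|$ by Lemma~\ref{lem:trace}. Using the Cauchy--Schwarz inequality for the nonnegative form $h$, we obtain
\[
|\lambda|\,\|\phi\|^2\lesssim(\nu|\lambda|)^{1/2}\,p\,\|\phi\|+\|\phi\|^2 .
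\]
For large $\Lambda_1$ the last term is absorbed, and thus $d\,|c|\lesssim|\lambda|\|\phi\|^2\lesssim\nu p^2$. There are fewer than $p$ such eigenvalues, so they contribute $O(\nu p^3)$.
\end{proof}

Proposition~\ref{prop:sum} is only useful if many phase speeds stay away from zero. To apply Lemma~\ref{lem:contour}, we also need them to stay away from $U_{\max}$.

\begin{lemma}\label{lem:speeds}
There are a compact interval $J\subset(0,U_{\max})$ and $c_2>0$ such that, for all large $p$ and all $\nu$, at least $c_2p$ of the phase speeds $c_j$ lie in $J$.
\end{lemma}

\begin{proof}
Let $w:=U(U_{\max}-U)\ge0$. The function $|e_j'|^2+\alpha^2|e_j|^2$ is a probability density on $I$, and $h_j$ is the mean of $U$ with respect to it. Jensen's inequality gives
\[
\sum_jh_j(U_{\max}-h_j)\ge\sum_j(we_j',e_j').
\]
The right-hand side is the trace of a nonnegative form on $V_p$. So it dominates the corresponding sum over any orthonormal system. We use the functions $f_n:=\varphi_n/\|\varphi_n\|_m$ with $n\le p-2$ a multiple of $5$, which are $m$-orthonormal. By \eqref{intL} and the Laplace formula for Legendre polynomials \cite[Theorem~8.21.2]{Sze75},
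\[
\lim_{n\to\infty}(wf_n',f_n')=\frac2\pi\int_Iw(y)\sqrt{1-y^2}\,\mathrm dy>0 .
\]
Together with \eqref{schur}, this yields $\sum_jc_j(U_{\max}-c_j)\ge c_3p$ for some $c_3>0$ and all large $p$. Let $J:=\{c:c(U_{\max}-c)\ge c_3/2\}$. The terms with $c_j\notin J$ sum to at most $c_3p/2$, and each remaining term is at most $U_{\max}^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spurious}}\label{sub:spurious}

We take $J$ from Lemma~\ref{lem:speeds}, and apply Lemma~\ref{lem:contour} on a compact interval $J'\subset(0,U_{\max})$ that contains $J$ in its interior. We may assume $\gamma_0\le1$, so that $\gamma=\nu p^2$.

\begin{proof}[Proof of part (a)]
By Proposition~\ref{prop:sum}, the number of indices with $c_j\in J$ and $d_j>C_1(\nu p^2+p^{-1}\log p)$ is $O(p/C_1)$. We fix $C_1$ so that this number is at most $c_2p/2$. By Lemma~\ref{lem:speeds}, at least $c_2p/2$ eigenvalues remain that have phase speed in $J$ and satisfy the stated bound on the damping rate.

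Since $\nu\le\gamma_0$, Lemma~\ref{lem:contour} applies with $\sigma=\sigma_\star$ if $\gamma_0$ is small. In view of \eqref{Lambda}, the operator $A$ then has no eigenvalue with phase speed in $J'$ and damping rate at most $\sigma_\star$. For small $\gamma_0$ and large $p_0$, the discrete eigenvalues just found have damping rate at most $\sigma_\star/2$. Their distance from the spectrum of $A$ is therefore at least $d_0:=\min\{\sigma_\star/2,\ \alpha\operatorname{dist}(J,\partial J')\}$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\sigma:=c_1\gamma$, where $c_1\le\min\{c_\star,\sigma_\star,c_2/2\}$ is fixed below. Let $\lambda$ have phase speed in $J$ and damping rate at most $\sigma$. We have to show that $\lambda$ is not an eigenvalue of $A_p$. By \eqref{Lambda} we may assume $|\lambda|\le\Lambda$, so that $\lambda\in\Omega_p$. We have
\[
\sigma^3/\nu=c_1^3(\nu p^3)^2\ge c_1^3K_1^2\log^2p\qquad\text{and}\qquad\log(1/\sigma)\le\log(p/c_1).
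\]
So both \eqref{resolution} and the hypotheses of Lemma~\ref{lem:contour} hold if $K_1$ is large in terms of $c_1$. In particular $\lambda$ is not an eigenvalue of $A$, and $E$ is invertible.

Let $g,\tilde g\in V^\flat$ and $\phi:=ZE^{-1}g$. By Lemma~\ref{lem:splitting}, $\phi$ solves \eqref{inhom} with the polynomial $F=-g''''/\alpha$. Let $\tilde g^*$ be the polynomial whose coefficients are the complex conjugates of those of $\tilde g$. Integration by parts and Cauchy's theorem give
\[
\langle E^{-1}g,\tilde g\rangle_V=(\phi'',\tilde g'')=\int_I\phi\,(\tilde g^*)''''\,\mathrm dy=\int_{z_{M\sigma}}\phi\,(\tilde g^*)''''\,\mathrm dz .
\]
We estimate $\phi$ on the contour by Lemma~\ref{lem:contour}, and the polynomials by \eqref{markov}. This yields
\[
\|E^{-1}\|\lesssim p^k\,e^{C_2\sigma p}
\]
with an absolute exponent $k$ and a constant $C_2$ that does not depend on $c_1$. We now fix $c_1$ with $C_2c_1\le c_\star$, and then take $K_1$ large. Then $\|E^{-1}\|\le\eta^{-2}$. Since $\|E-E_p\|\le\eta^8$ by Proposition~\ref{prop:decay}, the operator $E_p$ is invertible. By Lemma~\ref{lem:splitting}, $\lambda$ is not an eigenvalue of $A_p$.
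\end{proof}

\end{document}
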